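\documentclass[10pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{amsthm}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\ran}{\mathrm{ran}}

\newtheorem{Th}{\bf THEOREM}[section]
\newtheorem{Pro}[Th]{\bf PROPOSITION}
\newtheorem{fact}[Th]{\bf FACT}
\newtheorem{Cor}[Th]{\bf COROLLARY}
\newtheorem{Obs}[Th]{\bf OBSERVATION}
\theoremstyle{definition} \newtheorem{Def}[Th]{\bf DEFINITION}

\title{DIVERGENT COLORINGS AND CARDINAL ARITHMETIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Matet's theorem that for $\lambda \geq 2^\kappa$, no restriction $J$ of $I_{\kappa,\lambda}$ to a club is $(\lambda,2)$-distributive, or satisfies $J^+ \xrightarrow{J} (J^+)^2_\omega$ or $J^+ \xrightarrow{J} (J^+)^3_2$. A single coloring refutes all three properties. The proof uses no pcf theory and does not depend on the cofinality of $\lambda$.
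\end{abstract}

\section{Introduction}

In \cite{Johnson} Johnson raised the problem of whether $I_{\kappa,\lambda}$, the ideal of noncofinal subsets of $P_\kappa(\lambda)$, must be $(\lambda,2)$-distributive when $\kappa$ is mildly $\lambda$-ineffable. Abe \cite{Abe} found that this distributivity, as well as the partition relation $I^+_{\kappa,\lambda} \rightarrow (I^+_{\kappa,\lambda})^2_2$, is ruled out by $\lambda^{<\kappa} = 2^\lambda$. On the other hand, by work of Shioya \cite{Shioya} and Matet \cite{Cov}, both properties can hold with $\kappa < \lambda < 2^\kappa$. For $\lambda \geq 2^\kappa$, Matet \cite[Theorem 1.2]{Piece} proved the following (the definitions are recalled in Section 2).

\begin{Th} Let $\kappa$ be a regular uncountable cardinal, $\lambda \geq 2^\kappa$ a cardinal, and $J = I_{\kappa,\lambda} \vert D$, where $D \in NS^\ast_{\kappa,\lambda}$. Then :
\begin{enumerate}[\rm (i)]
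\item $J^+ \xrightarrow{J} (J^+)^2_\omega$ fails.
\item $J^+ \xrightarrow{J} (J^+)^3_2$ fails.
\item $J$ fails to be $(\lambda,2)$-distributive.
\end{enumerate}
\end{Th}

The proof in \cite{Piece} has two branches. For $\cf(\lambda) \not= \kappa$, pcf theory is used to show that each of the three properties implies $\cov(\lambda,\kappa^+,\kappa^+,\kappa) = \lambda$. Earlier theorems then supply a $\kappa$-normal restriction of $I_{\kappa,\lambda}$ to a club, and a contradiction is drawn from results on square bracket relations and complete ineffability. For $\cf(\lambda) = \kappa$, the pcf computation is combined with a coloring theorem from \cite{square}.

\medskip

Our purpose is to give an elementary proof (see Observation 2.4 and Corollary 4.3). We look for a regular $\theta$ with $\kappa < \theta \leq \lambda$, and $\theta$ many functions from a cofinal set $A \subseteq D$ to $\omega$, such that on any cofinal subset of $A$, fewer than $\theta$ of the functions are eventually constant. If $\mu^\kappa \leq \lambda$ for all $\mu < \lambda$, they are obtained by diagonalization. Otherwise the Singular Cardinal Hypothesis fails at some $\mu < \lambda$ of cofinality $\omega$, and they are obtained by counting the countable subsets of $\mu^+$. Nothing deeper than Fodor's lemma is used without proof.

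\medskip

The ingredients have the following sources. The diagonalization is of the classical Bernstein type. Its closest precedents are two theorems of \cite{square}, quoted in \cite{Piece} as Facts 6.7 (i) and 9.5, which give $\lambda$ colors for a weakly inaccessible $\kappa$ under assumptions on covering numbers. From their statements we take the use of the sets $b$ with $\vert b \vert = \vert b \cap \kappa \vert$, and of colorings of $\kappa^+ \times P_\kappa(\lambda)$. The latter are reserved there for $\cf(\lambda) = \kappa$, and our point is that they handle all cofinalities at once. The counting argument is the one in Viale's proof \cite{Viale} of Solovay's theorem \cite{Solovay}. The reduction to cofinality $\omega$ is due to Silver \cite{Silver}. That a Solovay-type argument can free Theorem 1.1 from extra assumptions on cardinal arithmetic is Matet's idea.

\medskip

Matet's own form of Solovay's theorem \cite[Theorem 1.1]{Piece} is no longer needed for Theorem 1.1, but it too can be proved directly (see Proposition 5.2).

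\begin{Th} Let $\kappa$ be a regular uncountable cardinal, and $\lambda > \kappa$ a cardinal of cofinality $\sigma < \kappa$. Then $PS^+(\sigma^+,\kappa,\lambda)$ implies $\cov(\lambda,\lambda,\sigma^+,2) = \lambda^+$.
\end{Th}

Section 2 reduces Theorem 1.1 to the existence of a suitable coloring. The coloring is constructed in Sections 3 and 4. Section 5, on which nothing else depends, contains the proof of Theorem 1.2.

\section{Divergent colorings}

{\bf From now on, $\kappa < \lambda$ are cardinals, with $\kappa$ regular and uncountable.}

\begin{Def} We write $P_\tau(X)$ for the collection of subsets of $X$ of size less than $\tau$. A set $B \subseteq P_\kappa(\lambda)$ is \emph{cofinal} if each member of $P_\kappa(\lambda)$ is included in a member of $B$. The noncofinal sets form a $\kappa$-complete ideal $I_{\kappa,\lambda}$.

$NS^\ast_{\kappa,\lambda}$ is the filter generated by the clubs of $P_\kappa(\lambda)$. For $D$ in this filter, the ideal $I_{\kappa,\lambda} \vert D$ consists of those $B \subseteq P_\kappa(\lambda)$ for which $B \cap D$ is not cofinal.
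\end{Def}

\begin{Def} Let $J$ be an ideal on $P_\kappa(\lambda)$, and $J^+$ the collection of subsets of $P_\kappa(\lambda)$ that are not in $J$.

$J^+ \xrightarrow{J} (J^+)^n_\rho$ asserts that whenever $A \in J^+$ and $G : (P_\kappa(\lambda))^n \rightarrow \rho$, one can find $B \subseteq A$ in $J^+$, and sets $Z_a \in J$ for $a \in B$, so that $G$ is constant on the tuples $(a_1,\dots,a_n) \in B^n$ satisfying $a_l \notin Z_{a_k}$ for all $k < l$.

$J$ is \emph{$(\lambda,2)$-distributive} if for each $A \in J^+$ and each family of at most $\lambda$ subsets of $P_\kappa(\lambda)$, there is $B \subseteq A$ in $J^+$ such that for every $W$ in the family, $B \cap W \in J$ or $B \setminus W \in J$.
\end{Def}

In \cite{Piece} distributivity is phrased in terms of $J$-partitions with at most two pieces. To translate, associate with $W$ the $J$-partition $\{W, P_\kappa(\lambda) \setminus W\} \cap J^+$. Note also that a set homogeneous for the pairs $a \subsetneq b$ is homogeneous in the above sense for $J = I_{\kappa,\lambda}$. So Theorem 1.1 (i) also refutes the ordinary relation $I^+_{\kappa,\lambda} \rightarrow (I^+_{\kappa,\lambda})^2_\omega$.

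\begin{Def} Let $\theta$ be a cardinal, and $F : \theta \times P_\kappa(\lambda) \rightarrow \omega$. For a cofinal $B \subseteq P_\kappa(\lambda)$ and $n < \omega$, put
$$L(B,n) = \{\alpha < \theta : \{b \in B : F(\alpha,b) \not= n\} \in I_{\kappa,\lambda}\}.$$
We say that $F$ \emph{diverges} on a cofinal set $A$ if $\vert L(B,n) \vert < \theta$ for every cofinal $B \subseteq A$ and every $n < \omega$.
\end{Def}

\begin{Obs} Let $J = I_{\kappa,\lambda} \vert D$, where $D \in NS^\ast_{\kappa,\lambda}$. Suppose that $\theta$ is regular, $\kappa < \theta \leq \lambda$, $2 \leq \rho \leq \omega$, and $F : \theta \times P_\kappa(\lambda) \rightarrow \rho$ diverges on a cofinal set $A \subseteq D$. Then :
\begin{enumerate}[\rm (i)]
\item $J^+ \xrightarrow{J} (J^+)^2_\rho$ fails.
\item $J^+ \xrightarrow{J} (J^+)^3_2$ fails.
\item $J$ fails to be $(\lambda,2)$-distributive.
\end{enumerate}
\end{Obs}

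{\bf Proof.} A subset of $A$ lies in $J^+$ just in case it is cofinal. We show that $A$ is a counterexample to the three properties, together with, respectively,
\begin{itemize}
\item the coloring $G(a,b) = F(\sup(a \cap \theta), b)$ ;
\item the coloring $H$ with $H(a,b,c) = 0$ if $G(a,b) = G(a,c)$, and $H(a,b,c) = 1$ otherwise ;
\item the sets $W^n_\alpha = \{b \in P_\kappa(\lambda) : F(\alpha,b) = n\}$ for $\alpha < \theta$ and $n < \omega$.
\end{itemize}
Let $B \subseteq A$ be cofinal. Since $\bigcup_{n < \omega} L(B,n)$ is bounded in $\theta$, there is $a \in B$ such that $\alpha = \sup(a \cap \theta)$ lies outside it. By $\kappa$-completeness, $B \cap W^m_\alpha$ is cofinal for some $m$. As $\alpha \notin L(B,m)$, the set $B \setminus W^m_\alpha$ is cofinal too. This gives (iii).

Now let $Z_x \in J$ for $x \in B$ be given. Pick $b \in (B \cap W^m_\alpha) \setminus Z_a$, and then $c \in B \cap W^m_\alpha$ and $d \in B \setminus W^m_\alpha$, both outside $Z_a \cup Z_b$. Then $G(a,c) \not= G(a,d)$ and $H(a,b,c) \not= H(a,b,d)$. This gives (i) and (ii).
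\hfill$\square$

\section{Diagonalization}

\begin{Pro} Suppose that $\mu^\kappa \leq \lambda$ for every cardinal $\mu < \lambda$, and let $D \in NS^\ast_{\kappa,\lambda}$. Then some $F : \kappa^+ \times P_\kappa(\lambda) \rightarrow 2$ diverges on a cofinal subset of $D$.
\end{Pro}

{\bf Proof.} We may assume that $D$ is a club. By the hypothesis, which includes $2^\kappa \leq \lambda$, we may fix enumerations (possibly with repetitions)
\begin{itemize}
\item $\langle e_\gamma : \gamma < \lambda \rangle$ of all one-to-one functions from $\kappa$ to $\kappa^+$ ;
\item $\langle t_\gamma : \gamma < \lambda \rangle$ of all functions that map $\kappa$ into $P_\kappa(\eta)$ for some $\eta < \lambda$.
\end{itemize}
Let $A$ be the set of all infinite $b \in D$ such that
\begin{enumerate}[\rm (a)]
\item $\vert b \vert = \vert b \cap \kappa \vert$ ;
\item $t_\gamma(\xi) \subseteq b$ whenever $\gamma \in b$ and $\xi \in b \cap \kappa$.
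\end{enumerate}
Then $A$ is cofinal. Indeed, starting from any infinite $b_0 \in D$, choose $b_{n+1} \in D$ so that it includes $b_n$, the ordinal $\vert b_n \vert$, and each $t_\gamma(\xi)$ with $\gamma \in b_n$ and $\xi \in b_n \cap \kappa$. Then $\bigcup_{n < \omega} b_n \in A$.

Let $b \in A$. By (a), each of the sets $e_\gamma``(b \cap \kappa)$ for $\gamma \in b$ has size $\vert b \vert$. So by a recursion of length $\vert b \vert$, we can pick two points from each of them, never picking the same point twice. Let $F(\cdot,b)$ take the value $1$ at the first point of each pair, and $0$ everywhere else. Thus
\begin{equation}
F(\cdot,b) \mbox{ is not constant on } e_\gamma``(b \cap \kappa) \mbox{ whenever } \gamma \in b \in A.
\end{equation}
For $b \notin A$, let $F(\cdot,b)$ be identically $0$.

Assume toward a contradiction that $\vert L(B,n) \vert = \kappa^+$ for some cofinal $B \subseteq A$ and some $n$. For $\alpha \in L(B,n)$, choose $a_\alpha \in P_\kappa(\lambda)$ so that $F(\alpha,b) = n$ whenever $a_\alpha \subseteq b \in B$. Well-order $L(B,n)$ according to the value of $\sup\{\eta + 1 : \eta \in a_\alpha\}$, breaking ties by the usual order. For $\xi \leq \kappa$, let $\alpha(\xi)$ be the $\xi$-th element, and put $z = a_{\alpha(\kappa)}$. For $\xi < \kappa$, each element of $a_{\alpha(\xi)}$ is less than or equal to some element of $z$, so
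\begin{equation}
a_{\alpha(\xi)} = \bigcup_{\eta \in z} \big(a_{\alpha(\xi)} \cap (\eta + 1)\big).
\end{equation}
Find $\gamma < \lambda$, and $\gamma_\eta < \lambda$ for $\eta \in z$, such that for all $\xi < \kappa$,
$$e_\gamma(\xi) = \alpha(\xi) \quad \mbox{and} \quad t_{\gamma_\eta}(\xi) = a_{\alpha(\xi)} \cap (\eta + 1).$$
Since $\vert z \vert < \kappa$, some $b \in B$ contains $\gamma$ and all the $\gamma_\eta$. For each $\xi \in b \cap \kappa$, we have $a_{\alpha(\xi)} \subseteq b$ by (b) and (2), and therefore $F(e_\gamma(\xi),b) = n$. This contradicts (1).
\hfill$\square$

\section{The remaining case}

We need a standard form of Silver's theorem. For completeness we include the usual elementary proof, which goes back to Baumgartner and Prikry \cite{BP}.

\begin{fact} {\rm (\cite{Silver})} Suppose that $\mu$ is the least cardinal such that $\mu \geq 2^\kappa$ and $\mu^\kappa > \mu^+$. Then $\cf(\mu) = \omega$, $\mu^{\aleph_0} > \mu^+$, and $\nu^\kappa < \mu$ for every cardinal $\nu < \mu$.
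\end{fact}

{\bf Proof.} Clearly $\mu > 2^\kappa$. If $2^\kappa \leq \nu < \mu \leq \nu^\kappa$, then $\mu^\kappa = \nu^\kappa \leq \nu^+ \leq \mu$, which is absurd. Hence $\nu^\kappa < \mu$ for all $\nu < \mu$. Since $\mu^\kappa > \mu$, it follows that $\sigma = \cf(\mu)$ is at most $\kappa$. Let $\langle \mu_i : i < \sigma \rangle$ be an increasing continuous sequence of cardinals above $2^\kappa$ with supremum $\mu$. A set $x \in P_{\kappa^+}(\mu)$ is determined by the sets $x \cap \mu_i$, so $\mu^\sigma = \mu^\kappa > \mu^+$. It remains to see that $\sigma = \omega$.

Suppose otherwise. Since $\mu_i^\kappa \leq \mu_i^+$, there is a well-ordering $\leq_i$ of $P_{\kappa^+}(\mu_i)$ of type at most $\mu_i^+$. For $x, y \in P_{\kappa^+}(\mu)$, write $x \, R \, y$ if $x \cap \mu_i \leq_i y \cap \mu_i$ for stationarily many $i < \sigma$. At least one of $x \, R \, y$ and $y \, R \, x$ always holds.

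Fix $y$, and one-to-one maps $k_i : \{u : u \leq_i y \cap \mu_i\} \rightarrow \mu_i$. If $x \, R \, y$, then by continuity and Fodor's lemma, there are a stationary $S \subseteq \sigma$ and $j < \sigma$ such that $i \mapsto k_i(x \cap \mu_i)$ defines a function from $S$ to $\mu_j$. This function determines $x$. Hence there are at most $2^\sigma \cdot \sum_{j < \sigma} \mu_j^\sigma = \mu$ sets $x$ with $x \, R \, y$.

Now take $Y \subseteq P_{\kappa^+}(\mu)$ of size $\mu^+$. As $\mu^\kappa > \mu^+$, there is $x$ such that $x \, R \, y$ fails for all $y \in Y$. But then $y \, R \, x$ for $\mu^+$ many $y$. Contradiction.
\hfill$\square$

\medskip

The next proof is Viale's argument \cite{Viale}, with a cofinal set in place of an ultrafilter.

\begin{Pro} Let $\mu$ be as in Fact 4.1, and suppose that $\mu < \lambda$. Then some $F : \mu^+ \times P_\kappa(\lambda) \rightarrow \omega$ diverges on $P_\kappa(\lambda)$.
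\end{Pro}

{\bf Proof.} For $\beta < \mu^+$, write $\beta + 1 = \bigcup_{n < \omega} K(n,\beta)$, where $\vert K(n,\beta) \vert < \mu$. If $\alpha \in b \cap \mu^+$, let $F(\alpha,b)$ be the least $n$ such that $\alpha \in K(n, \sup(b \cap \mu^+))$. Otherwise let $F(\alpha,b) = 0$.

Let $B$ be cofinal and $n < \omega$. Given a countable $x \subseteq L(B,n)$, there is by $\kappa$-completeness $b \in B$ such that $x \subseteq b$ and $F(\alpha,b) = n$ for all $\alpha \in x$. Thus $x \subseteq K(n,\beta)$ for some $\beta < \mu^+$. By Fact 4.1, each $K(n,\beta)$ has fewer than $\mu$ countable subsets, so $L(B,n)$ has at most $\mu^+$ countable subsets. Since $\mu^{\aleph_0} > \mu^+$, we get $\vert L(B,n) \vert < \mu$.
\hfill$\square$

\begin{Cor} Assume $2^\kappa \leq \lambda$. Then for each $D \in NS^\ast_{\kappa,\lambda}$, there are a regular $\theta$ with $\kappa < \theta \leq \lambda$, and $F : \theta \times P_\kappa(\lambda) \rightarrow \omega$ that diverges on a cofinal subset of $D$.
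\end{Cor}

{\bf Proof.} If Proposition 3.1 does not apply, then $\nu^\kappa > \lambda \geq \nu^+$ for some cardinal $\nu < \lambda$. Since $2^\kappa \leq \lambda$, we must have $\nu > 2^\kappa$. So the cardinal $\mu$ of Fact 4.1 exists and is at most $\nu$, and Proposition 4.2 applies.
\hfill$\square$

\medskip

By Observation 2.4, this completes the proof of Theorem 1.1.

\medskip

Matet asks in \cite{Piece} whether $2^\kappa \leq \lambda$ suffices to refute the two-color relation $I^+_{\kappa,\lambda} \rightarrow (I^+_{\kappa,\lambda})^2_2$. We do not settle this. Infinitely many colors were used only in Proposition 4.2, so a counterexample would require a failure of the Singular Cardinal Hypothesis between $2^\kappa$ and $\lambda$.

\section{Covering numbers}

\begin{Def} Let $\sigma < \kappa$ be an infinite cardinal. $PS^+(\sigma^+,\kappa,\lambda)$ is the following statement. If for each $a \in P_\kappa(\lambda)$, $Q_a$ partitions $P_\kappa(\lambda)$ into at most $\sigma$ pieces, then one can choose pieces $h(a) \in Q_a$ and a cofinal set $B$ so that for all $a, b \in B$, some $c \in h(a) \cap h(b)$ includes $a \cup b$.

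$\cov(\lambda,\lambda,\sigma^+,2)$ is the smallest size of a family $X \subseteq P_\lambda(\lambda)$ such that each subset of $\lambda$ of size at most $\sigma$ is included in a member of $X$.
\end{Def}

In the proof below, the choice of the $y_\alpha$ follows Shelah \cite[p. 99]{SheCA}, and the final pigeonhole argument is that of \cite[Observation 4.6]{Piece}. The saving is in the passage from $P_\kappa(\lambda)$ to $\lambda^+$, for which we use the $y_\alpha$ themselves where \cite{Piece} uses a scale.

\begin{Pro} If $\sigma = \cf(\lambda)$ is less than $\kappa$, then $PS^+(\sigma^+,\kappa,\lambda)$ implies $\cov(\lambda,\lambda,\sigma^+,2) = \lambda^+$.
\end{Pro}

{\bf Proof.} Let $\langle \lambda_i : i < \sigma \rangle$ be an increasing sequence of infinite cardinals with supremum $\lambda$. Given $x_\gamma \in P_\lambda(\lambda)$ for $\gamma < \lambda$, pick for each $i < \sigma$ a point of $\lambda$ outside $\bigcup \{x_\gamma : \gamma < \lambda_i \mbox{ and } \vert x_\gamma \vert \leq \lambda_i\}$. No $x_\gamma$ contains all these points. Thus the covering number is at least $\lambda^+$.

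Suppose that it is greater. For $\beta < \lambda^+$, write $\beta + 1 = \bigcup_{i < \sigma} K(i,\beta)$, where $\vert K(i,\beta) \vert < \lambda$. Inductively choose $y_\alpha : \sigma \rightarrow \lambda$ for $\alpha < \lambda^+$ so that $\ran(y_\alpha)$ is included in none of the sets
$$U(\alpha,i,\beta) = \bigcup \{\ran(y_\zeta) : \zeta \in \alpha \cap K(i,\beta)\} \qquad (i < \sigma, \ \beta < \lambda^+).$$
This is possible, as there are at most $\lambda^+$ such sets, each of size less than $\lambda$. For $\alpha \leq \beta < \lambda^+$, let $p(\alpha,\beta)$ be a pair $(i,j) \in \sigma \times \sigma$ with $\alpha \in K(i,\beta)$ and $y_\alpha(j) \notin U(\alpha,i,\beta)$. Then
\begin{equation}
y_\zeta(j) \not= y_\alpha(j) \mbox{ whenever } \zeta < \alpha \leq \beta \mbox{ and } p(\zeta,\beta) = p(\alpha,\beta) = (i,j).
\end{equation}

For $a \in P_\kappa(\lambda)$, put $E_a = \{\alpha < \lambda^+ : \ran(y_\alpha) \subseteq a\}$ and $s(a) = \sup E_a$. By (3), $\vert E_a \cap (\beta + 1) \vert \leq \sigma \cdot \vert a \vert < \kappa$ for all $\beta < \lambda^+$, so $s(a) < \lambda^+$. The function $s$ is monotone, and since $\sigma < \kappa$, it takes $\lambda^+$ many values on any cofinal set.

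Let $Q_a$ partition the sets $c \in P_\kappa(\lambda)$ according to the value of $p(s(a), s(a \cup c))$. Let $h$ and $B$ be given by $PS^+(\sigma^+,\kappa,\lambda)$, and let $q(a)$ be the value corresponding to the piece $h(a)$. As $\vert s``B \vert = \lambda^+$, there are $a, b \in B$ and $(i,j)$ such that $s(a) < s(b)$, $q(a) = q(b) = (i,j)$ and $y_{s(a)}(j) = y_{s(b)}(j)$. Pick $c \in h(a) \cap h(b)$ with $a \cup b \subseteq c$. Then $p(s(a),s(c)) = p(s(b),s(c)) = (i,j)$, which contradicts (3).
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{Abe} Y. ABE, \emph{Combinatorics for small ideals on $P_\kappa\lambda$}, Mathematical Logic Quarterly {\bf 43} (1997), 541--549.

\bibitem{BP} J.E. BAUMGARTNER and K. PRIKRY, \emph{On a theorem of Silver}, Discrete Mathematics {\bf 14} (1976), 17--21.

\bibitem{Johnson} C.A. JOHNSON, \emph{Some partition relations for ideals on $P_\kappa\lambda$}, Acta Mathematica Hungarica {\bf 56} (1990), 269--282.

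\bibitem{Cov} P. MATET, \emph{Covering for category and combinatorics on $P_\kappa(\lambda)$}, Journal of the Mathematical Society of Japan {\bf 58} (2006), 153--181.

\bibitem{square} P. MATET, \emph{Weak square bracket relations for $P_\kappa(\lambda)$}, Journal of Symbolic Logic {\bf 73} (2008), 729--751.

\bibitem{Piece} P. MATET, \emph{Piece selection and cardinal arithmetic}, arXiv:1908.04375 (2019).

\bibitem{SheCA} S. SHELAH, \emph{Cardinal Arithmetic}, Oxford Logic Guides vol. 29, Oxford University Press, 1994.

\bibitem{Shioya} M. SHIOYA, \emph{Partition properties of subsets of $P_\kappa\lambda$}, Fundamenta Mathematicae {\bf 161} (1999), 325--329.

\bibitem{Silver} J. SILVER, \emph{On the singular cardinals problem}, in : Proceedings of the International Congress of Mathematicians (Vancouver, 1974), vol. 1, 1975, 265--268.

\bibitem{Solovay} R.M. SOLOVAY, \emph{Strongly compact cardinals and the GCH}, in : Proceedings of the Tarski Symposium, Proceedings of Symposia in Pure Mathematics vol. 25, American Mathematical Society, 1974, 365--372.

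\bibitem{Viale} M. VIALE, \emph{A family of covering properties for forcing axioms and strongly compact cardinals}, arXiv:math/0703091 (2007).

\end{thebibliography}

\end{document}
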